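# Accretion disk luminosity determines the multipole moments of rotating compact objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thin disks around deformed naked singularities can imitate the emission of Kerr black holes very closely. We ask whether the imitation can be exact, allowing any stationary, axisymmetric, reflection-symmetric, asymptotically flat vacuum exterior. We treat both the commonly used spectral luminosity and the ray-traced spectrum of the direct image. The mass, distance, accretion rate, inner radius and inner torque are left unknown. Under mild regularity assumptions, we prove that the shape of the Novikov–Page–Thorne spectrum determines the dimensionless Geroch–Hansen moments through order eight. It determines all of them unless one constant, itself fixed by the spectrum, belongs to an explicit sequence. In particular, there is no exact spin–quadrupole degeneracy in the Quevedo–Mashhoon family, and no non-Kerr vacuum exterior reproduces the spectral luminosity of a subextremal Kerr black hole. The results extend to large finite disks.

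## I. Introduction

The thermal emission of accretion disks is one of the main probes of the geometry around compact objects. It is described by the Novikov–Page–Thorne model [1,2], and it is used to measure black hole (BH) spins by continuum fitting [3].

Objects other than BHs can produce very similar emission. Bambi and Barausse found the spectra of Manko–Novikov spacetimes to be almost degenerate in spin and quadrupole [4], and such degeneracies are regarded as the main limitation of the method [5]. Kurmanov *et al.* [6] studied the Quevedo–Mashhoon (QM) naked singularity [7]. They showed numerically that its static limit, the Erez–Rosen (ER) metric, mimics the Kerr flux. More recently, a naked singularity [8] and a rotating shell [9] were found to fit X-ray data as well as Kerr. These studies compare particular families at finite accuracy. They do not decide whether the information on the geometry is absent from the spectrum or only hard to extract.

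For gravitational waves the answer is known. Ryan showed that each multipole moment first enters the orbital observables at a definite power of the orbital velocity, so that an inspiral determines all the moments [10]. His expansions have been applied to quasi-periodic oscillations [11]. We borrow this triangular structure, but it does not transfer directly to a thermal spectrum. Such a spectrum gives only the distribution of area over temperature [12], with no record of orbital frequencies. Moreover, a disk is cold at its inner edge as well as far away. As we shall see, this masks every third order of the far-field expansion, including the leading order of infinitely many moments.

In this work we show that the masked moments can be recovered from subleading orders, and we obtain an analogue of Ryan's theorem for disk spectra. We know of no earlier result of this kind.

Section II describes the vacuum field, and Sect. III the orbits, the disk and its spectrum. Section IV states and proves the results, and Sect. V discusses their scope. Light bending is treated in the Appendix. We set $G=c=1$ and measure lengths in each spacetime in units of its own mass.

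## II. The vacuum field with arbitrary multipoles

Far from the source, the line element is

$$
ds^2=-f(dt-\omega\,d\phi)^2+f^{-1}\left[e^{2\gamma}(d\rho^2+dz^2)+\rho^2d\phi^2\right].
$$

With the Ernst potential $\mathcal E=f+i\chi=(1-\xi)/(1+\xi)$, the vacuum equations give

$$
(|\xi|^2-1)\nabla^2\xi=2\bar\xi\,\nabla\xi\cdot\nabla\xi,\qquad
\omega_{,\rho}=-\frac{\rho\chi_{,z}}{f^2},\qquad
\gamma_{,\rho}=\frac{\rho\,(|\mathcal E_{,\rho}|^2-|\mathcal E_{,z}|^2)}{4f^2}.
\tag{1}
$$

We use the standard description of asymptotically flat solutions [10,13–15].

- For large $R=\sqrt{\rho^2+z^2}$ there is a convergent expansion $\xi=\sum_{n\ge0}\xi_n$, with $\xi_n$ homogeneous of degree $-n-1$ and $\xi_0=1/R$. The functions $\omega$ and $\gamma$ vanish at infinity.
- On the upper axis, $\xi_n=m_nz^{-n-1}$. Reflection symmetry makes $m_n$ real for even $n$ and imaginary for odd $n$.
- The Geroch–Hansen moment $M_n+iJ_n$ equals $m_n$ plus a polynomial in the lower coefficients and their conjugates.

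Thus two fields have the same moments through order $n$ exactly when they have the same $m_0,\dots,m_n$. We write $j=J_1$. For the three-parameter QM solution with $|j|<1$ one has [6,7]

$$
M_2=-j^2+\tfrac{2}{15}\,q\,(1-j^2)^{3/2}.
\tag{2}
$$

The Kerr and ER metrics correspond to $q=0$ and $j=0$, respectively.

On the equator we use $r=1+\sqrt{1+\rho^2}$, which is the areal radius in the Schwarzschild case. We denote by $g$ the determinant of the $(t,r,\phi)$ metric, and by $\delta$ the exact difference between two solutions.

**Lemma 1.** *Let two fields share $m_0,\dots,m_{n-1}$, with $n\ge1$. At fixed $r$ on the equator, for even $n$,*

$$
\delta g_{tt}=\frac{3\eta}{n+1}r^{-n-1}+O(r^{-n-2}),\qquad
\delta g_{t\phi},\ \frac{\delta g_{\phi\phi}}{r^2},\ \frac{\delta g}{g}=O(r^{-n-1}),
\tag{3}
$$

*where $\eta=\frac23(n+1)P_n(0)\,\delta m_n$. For odd $n$,*

$$
\begin{aligned}
\delta g_{t\phi}&=3\epsilon\,r^{-n}\Big(1+\frac{h_n}{r}\Big)+O(r^{-n-2}),\qquad h_n=\frac{(n+2)(n-1)}{n+1},\\
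\delta g_{tt}&=\frac{3\eta}{n+2}r^{-n-2}+O(r^{-n-3}),\qquad
\frac{\delta g_{\phi\phi}}{r^2},\ \frac{\delta g}{g}=O(r^{-n-2}),
\end{aligned}
\tag{4}
$$

*where $\epsilon=-2P_n'(0)\,\mathrm{Im}\,\delta m_n/(3n)$ and $\eta=\frac23(n+2)P_{n+1}(0)\,\delta m_{n+1}$. The remainders are convergent series in $1/r$.*

*Proof.* The nonlinearity in (1) is cubic, so $\nabla^2\xi_l$ depends only on $\xi_0,\dots,\xi_{l-2}$. A regular axisymmetric harmonic function of degree $-l-1$ is a multiple of $P_l(z/R)R^{-l-1}$. By induction, $\delta\xi_l=0$ for $l<n$, and $\delta\xi_l=\delta m_lP_lR^{-l-1}$ for $l=n,n+1$. Hence

$$
\delta\mathcal E=-2\,\delta m_n\frac{P_n}{R^{n+1}}\Big(1-\frac2R\Big)-2\,\delta m_{n+1}\frac{P_{n+1}}{R^{n+2}}+O(R^{-n-3}).
$$

The real part gives $\delta g_{tt}=-\delta f$. The other estimates follow from (1), which in particular gives $\delta\gamma=O(R^{-n-2})$.

For odd $n$, the equation for $\omega$ and $f=1-2/\rho+\dots$ give

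$$
\delta\omega_{,\rho}=-3n\epsilon\,\rho^{-n-1}\left(1+2/\rho+\dots\right).
$$

Integrating and multiplying by $f$,

$$
\delta g_{t\phi}=3\epsilon\,\rho^{-n}\Big[1-\frac{2}{(n+1)\rho}+\dots\Big].
$$

Substituting $\rho=r-1+O(1/r)$ gives (4). ∎

The same induction shows that two fields with identical moments coincide near infinity.

## III. Circular orbits and accretion disks

### A. The disk

Let $N(r,\Omega)=-(g_{tt}+2\Omega g_{t\phi}+\Omega^2g_{\phi\phi})$. Circular equatorial geodesics satisfy $N_{,r}=0$. Their angular velocity $\Omega$, energy $E$ and angular momentum $L$ obey

$$
Z\equiv\frac1{u^t}=\sqrt N=E-\Omega L,\qquad L=-\frac{dZ}{d\Omega}.
\tag{5}
$$

The radiative flux is [2]

$$
\mathcal F=-\frac{\dot m}{4\pi\sqrt{-g}}\,\frac{\Omega_{,r}}{Z^2}\,W,\qquad
W=W_{\rm in}+\int_{r_{\rm in}}^rZ\,dL,
\tag{6}
$$

where $W_{\rm in}\ge0$ allows for a torque at the inner edge [16]. We orient $\phi$ so that $\Omega>0$, and put $v=\Omega^{1/3}$.

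Lemma 1 with $n=1$ compares any field with Schwarzschild. For $r=y/v^2$ it gives

$$
N=1-v^2(2/y+y^2)+O(v^5),
$$

which is analytic in $(y,v)$. The function $2/y+y^2$ has a nondegenerate critical point at $y=1$. Therefore $rv^2$ and $Z$ are analytic at $v=0$, with

$$
r=v^{-2}[1+O(v^3)],\qquad Z^2=1-3v^2+O(v^5),\qquad N_{,rr}=-6v^6[1+O(v^3)].
\tag{7}
$$

It follows that $L=v^{-1}+\frac32v+O(v^2)$ and $Z\,dL/dv=-v^{-2}+3+O(v)$. In particular, $W$ contains no logarithm. We can thus define two functions analytic at $v=0$:

$$
\alpha=-\tfrac12v^5\sqrt{-g}\,\frac{dr}{dv}=1+O(v^3),\qquad
\beta=vW=1-wv+3v^2+O(v^3).
\tag{8}
$$

The inner disk affects the far flux only through the integration constant

$$
w=L_{\rm in}-W_{\rm in}+\int_{r_{\rm in}}^\infty(1-Z)\,dL .
\tag{9}
$$

We call a disk *admissible* if the following conditions hold.

1. The spacetime is stationary, axisymmetric, circular and reflection symmetric. Its far field has positive mass and is as in Sect. II. It need not be vacuum elsewhere.
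2. On $r\ge r_{\rm in}$ the metric is analytic, the orbits are timelike and $\Omega_{,r}<0$. Moreover, $L_{,r}>0$, except possibly for a simple zero at $r_{\rm in}$.
3. $w\neq0$.

Condition 2 includes the usual disk ending at a nondegenerate innermost stable circular orbit (ISCO). Condition 3 is automatic when $W_{\rm in}=0$ and $L_{\rm in}\ge0$. Indeed, (5) then gives $Z<1$, so $w>0$.

### B. The spectrum

We consider spectra of the form

$$
S(\nu)=\mathcal N\nu^3\int\frac{d\mu}{e^{\nu/\Theta}-1},
\tag{10}
$$

where $\Theta$ is the observed temperature in frequency units. A constant color correction only rescales $\mathcal N$ and $\Theta$.

**Model I** is the spectral luminosity used in [6], of the type used in [17]:

$$
d\mu=\sqrt{-g}\,EZ^{-4}dr,\qquad \Theta\propto Z\mathcal F^{1/4}.
$$

**Model II** is the ray-traced spectrum of the direct image [18], seen at inclination $0\le\iota<90^\circ$:

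$$
d\mu=dX\,dY,\qquad \Theta\propto\frac{Z\mathcal F^{1/4}}{1-\Omega p}.
$$

Here $(X,Y)$ are impact parameters on the observer's screen, and $p=-X\sin\iota$ is the photon's angular momentum per unit energy. For fixed color correction, $\mathcal N$ is proportional to the squared ratio of mass to distance.

In Model II, admissibility also includes the usual assumption of the transfer-function method. The direct image must be an analytic diffeomorphism of the closed disk onto a part of the screen, formed at large $r$ by weakly deflected rays. We abbreviate

$$
s=\sin\iota,\qquad c=\cos\iota,\qquad \ell=2/c-1.
$$

### C. Poles of the Mellin transform

For $\mathrm{Re}\,\sigma>2/3$,

$$
\int_0^\infty\nu^{4\sigma-4}S(\nu)\,d\nu=\Gamma(4\sigma)\zeta(4\sigma)\,I(\sigma),\qquad
I(\sigma)=\mathcal N\int\Theta^{4\sigma}d\mu .
$$

Hence the spectrum determines $I$. By (6) and (8), $\mathcal F=(3\dot m/8\pi)\,v^6\beta/(\alpha Z^2)$. The far disk $v<v_1$ therefore contributes

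$$
\mathcal A\,\Theta_*^{4\sigma}\int_0^{v_1}v^{6\sigma-5}\,\Phi(v,\sigma)\,dv,\qquad
\Phi=\alpha^{1-\sigma}\beta^\sigma K,
\tag{11}
$$

where $\Theta_*=\lim_{v\to0}\Theta v^{-3/2}$.

In Model I, $\mathcal A=2\mathcal N$ and $K=EZ^{2\sigma-4}$. In Model II, $\mathcal A=4\pi c\,\mathcal N$, and the Appendix shows that $K$ is analytic at $v=0$, with

$$
K=Z^{2\sigma}\Big[1+\frac{\ell}{r}+\sigma(4\sigma+1)s^2\Omega^2r^2+O(v^4)\Big].
\tag{12}
$$

In both cases $K=1+(\Lambda-3\sigma)v^2+O(v^4)$, where

$$
\Lambda^{\rm I}=\tfrac{11}{2},\qquad \Lambda^{\rm II}(\sigma)=\ell+\sigma(4\sigma+1)s^2.
$$

Define

$$
\sigma_k=\frac{4-k}{6},\qquad C_k=\text{the coefficient of }v^k\text{ in }\Phi(v,\sigma_k).
$$

We call $k$ *masked* if $k\in\{7,10,13,\dots\}$, and *visible* otherwise.

**Lemma 2.** *The function $I$ extends meromorphically to the complex plane. For visible $k$, its residue at $\sigma_k$ is $R_k=\frac16\mathcal A\,\Theta_*^{4\sigma_k}C_k$.*

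*Proof.* For small $v_1$, the function $\Phi$ is analytic in $|v|\le v_1$ and entire in $\sigma$. Termwise integration of (11) gives simple poles at the $\sigma_k$, with the stated residues.

A compact part of the disk on which $\Theta>0$ contributes an entire function. This covers the rest of the disk if $W_{\rm in}>0$.

If $W_{\rm in}=0$, then near the edge $\Theta^4$ is $(r-r_{\rm in})^d$ times a positive analytic function, with $d=1$ or $2$. The edge then contributes poles only at $\sigma=-\frac12,-1,-\frac32,\dots$. These are the points $\sigma_7,\sigma_{10},\sigma_{13},\dots$ ∎

## IV. Analytical results

### A. Statement

For $n=3,9,15,\dots$, set

$$
\begin{aligned}
D_n&=\frac{(2n+5)(4n^4-37n^2-150n-216)}{144(n+4)},\\
H_n&=n^3+\frac{11}{2}n^2-\frac n2-18-\frac3{n+1},\\
G_n^{\rm I}&=H_n+\frac{44n^3+132n^2-125n-354}{4(2n-1)},\\
G_n^{\rm II}&=H_n+\frac{(2n+3)(n+2)}2\,\ell+6(\ell-1)+\frac{(4n-5)(4n^3+12n^2-31n-6)}{36}\,s^2 .
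\end{aligned}
\tag{13}
$$

**Theorem.** *Take two admissible disks in the same model, with equal inclinations in Model II. Suppose that $\tilde S(\nu)=A\,S(\lambda\nu)$ on an open interval of frequencies, for some constants $A,\lambda>0$. Then:*

*(a) The disks have the same $w$ and the same dimensionless moments $J_1,M_2,J_3,M_4,J_5,M_6,J_7,M_8$.*

*(b) If any moments differ, the first to do so is a current moment $J_n$ with $n\in\{9,15,21,\dots\}$, and*

$$
w^2=G_n/D_n .
\tag{14}
$$

*Thus, if $w^2$ is not in this sequence, the two spacetimes are isometric near infinity up to the scale of mass.*

*(c) In Model I, and in Model II with $\iota\le25^\circ$, every term of the sequence is smaller than $7$.*

*(d) In Model II, equality of the inclinations need not be assumed if $\tilde S=S$ and $\tilde{\mathcal N}=\mathcal N$. It then follows.*

### B. How each moment enters the residues

Consider two far fields with the same $m_0,\dots,m_{n-1}$ and the same $w$. We now take differences at fixed $v$. Equations (5) and (7) give

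$$
\delta r=\frac{(\delta N)_{,r}}{6v^6},\qquad \delta Z=\frac{\delta N}{2Z},\qquad \delta L=-\frac{1}{3v^2}\frac{d\,\delta Z}{dv}.
$$

The first two relations have relative errors $O(v^3)$. These errors include all terms nonlinear in the difference, because $\delta r/r=O(v^3)$.

To the orders retained below,

$$
\delta\alpha=-\frac{v^5}{2}\frac{d(r\,\delta r)}{dv},\qquad
\delta\beta=v\int(Z\,d\,\delta L+\delta Z\,dL).
$$

There is no integration constant, since $\delta w=0$. We also use

$$
\begin{aligned}
\beta^\sigma K&=1-\sigma wv+\left[\tfrac12\sigma(\sigma-1)w^2+\Lambda\right]v^2+O(v^3),\\
\beta^{\sigma-1}K&=1+(1-\sigma)wv+\left[\tfrac12(1-\sigma)(2-\sigma)w^2+\Lambda-3\right]v^2+O(v^3).
\end{aligned}
\tag{15}
$$

**Mass moments ($n$ even).** From (3), the leading differences are $r\,\delta r=\frac12\eta v^{2n-4}$ and $\delta L=\eta v^{2n-1}$. Up to $O(v^{2n+2})$, therefore,

$$
\delta\alpha=-\tfrac12(n-2)\,\eta v^{2n},\qquad \delta\beta=\eta v^{2n},\qquad \delta K=0 .
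$$

For Model II, the last statement is proved in the Appendix. Using (15), we obtain

$$
\delta C_{2n}=\sigma_{2n}\frac{n+3}{2}\,\eta,\qquad
\delta C_{2n+1}=\sigma_{2n+1}(1-\sigma_{2n+1})\frac n2\,w\eta .
\tag{16}
$$

**Current moments ($n$ odd).** Put $k=2n+1$. The term proportional to $\eta$ in (4) acts as a mass moment of order $n+1$, and is covered by (16). For the term proportional to $\epsilon$, we have $\delta N=-2\Omega\,\delta g_{t\phi}$. Up to relative errors $O(v^3)$,

$$
\begin{aligned}
r\,\delta r&=\epsilon v^{2n-3}\left[n+(n+2)(n-1)v^2\right],\\
\delta Z&=-3\epsilon v^{2n+3}\left[1+(h_n+\tfrac32)v^2\right],\\
\delta L&=\epsilon v^{2n}\left[2n+3+(2n+5)(h_n+\tfrac32)v^2\right].
\end{aligned}
$$

Hence, up to $O(v^{k+3})$,

$$
\delta\alpha=\epsilon v^k(a_0+a_2v^2),\qquad
\delta\beta=\epsilon v^k(b_0+b_2v^2),\qquad
\delta K=\epsilon\kappa v^{k+2},
$$

with

$$
\begin{aligned}
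a_0&=-\tfrac12n(2n-3),& a_2&=-\tfrac12(2n-1)(n+2)(n-1),\\
b_0&=2n+3,& b_2&=2n^2+5n+2-\frac3{n+1}.
\end{aligned}
$$

In Model I, $\kappa$ follows from $\delta E=\delta Z+\Omega\,\delta L=2n\epsilon v^{k+2}+\dots$. In Model II it is derived in the Appendix. The results are

$$
\begin{aligned}
\kappa^{\rm I}&=-6\sigma+2n+12,\\
\kappa^{\rm II}&=-6\sigma-n\ell+2n\sigma(4\sigma+1)s^2+6\sigma(\ell-1).
\end{aligned}
\tag{17}
$$

By (15), the coefficients of $\epsilon v^k$, $\epsilon v^{k+1}$ and $\epsilon v^{k+2}$ in $\delta\Phi$ are, respectively,

$$
\begin{aligned}
&(1-\sigma)a_0+\sigma b_0,\\
&\sigma(1-\sigma)(b_0-a_0)\,w,\\
&\tfrac12\sigma(1-\sigma)\left[(2-\sigma)b_0-(1-\sigma)a_0\right]w^2+U,
\end{aligned}
$$

where

$$
U=(1-\sigma)(a_2+\Lambda a_0)+\sigma\left[b_2+(\Lambda-3)b_0\right]+\kappa .
$$

At $\sigma=\sigma_{k+2}=(1-2n)/6$, this becomes

$$
U=\sigma H_n-\frac{4n^3+12n^2-7n-6}{12}\,\Lambda+\kappa+6\sigma=\sigma G_n
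$$

in either model. Evaluating each coefficient at its own $\sigma$ and adding the $\eta$ terms, we find

$$
\delta C_{2n+1}=\sigma_{2n+1}\frac{(2n+3)(n+2)}2\,\epsilon,
\tag{18}
$$

and, for $n\ge3$,

$$
\frac{\delta C_{2n+2}}{\sigma_{2n+2}}=\frac{(n+2)(2n^2+n+6)}6\,w\epsilon+\frac{n+4}2\,\eta,
\tag{19}
$$

$$
\frac{\delta C_{2n+3}}{\sigma_{2n+3}}=\Big[G_n+\frac{(2n+5)(4n^3+12n^2+41n+66)}{144}w^2\Big]\epsilon+\frac{(2n+5)(n+1)}{12}\,w\eta .
\tag{20}
$$

**The lowest orders.** Equation (15) gives

$$
C_0=1,\qquad C_1=-\frac w2,\qquad C_2=\Lambda(\tfrac13)-\frac{w^2}9 .
\tag{21}
$$

Comparing with Schwarzschild through (18), with $\epsilon=-2j/3$, we also get

$$
C_3=-\frac{55w^3}{1296}+\frac{3-\Lambda(\frac16)}6\,w-\frac56\,j .
$$

The quadrupole drops out of $C_4$, because $\sigma_4=0$. It first appears in $C_5$: at fixed $w$ and $j$, Eq. (16) gives $\delta C_5=\frac7{36}w\,\delta M_2$.

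### C. Proof of the theorem

**Removing the scales.** Both spectra are analytic for $\nu>0$, so the assumed relation holds at all frequencies. Hence $\tilde I(\sigma)=A\lambda^{3-4\sigma}I(\sigma)$. By Lemma 2 and $C_0=\tilde C_0=1$, there is a constant $t>0$ such that $\tilde C_k=t^kC_k$ for every visible $k$.

By (21), both disks satisfy

$$
C_2+\tfrac49C_1^2=\Lambda(\tfrac13)>0 .
$$

This forces $t=1$. Thus $\tilde w=w$, and $\delta C_k=0$ for every visible $k$.

**Parts (a) and (b).** Let $n$ be the first index with $\delta m_n\ne0$. Then $\eta\neq0$ if $n$ is even, and $\epsilon\ne0$ if $n$ is odd. There are four cases.

- *$n$ even, $n\not\equiv2\pmod3$.* The order $2n$ is visible and $\sigma_{2n}\neq0$. The first equation in (16) gives a contradiction.
- *$n$ even, $n\equiv2\pmod3$.* The order $2n+1$ is visible. Since $w\ne0$, the second equation in (16) gives a contradiction.
- *$n$ odd, $n\not\equiv0\pmod3$.* The order $2n+1$ is visible, and (18) gives a contradiction.
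- *$n\equiv3\pmod6$.* The order $2n+1$ is masked, but the next two orders are visible. Thus (19) and (20) both vanish, and eliminating $\eta$ gives $(G_n-D_nw^2)\,\epsilon=0$.

For $n=3$ we have $D_3<0<G_3$ in both models, so the last case is impossible too. Only $n=9,15,\dots$ remain, subject to (14). This proves (a) and (b).

**Part (c).** For $\iota\le25^\circ$ we have $\ell<1.21$ and $s^2<0.18$. At $n=9$, Eq. (13) gives

$$
7D_9>1864,\qquad G_9^{\rm I}<1759,\qquad G_9^{\rm II}<1145.7+121.5\,\ell+3103\,s^2<1852 .
$$

For $n\ge15$,

$$
7D_n>7\cdot\frac{35}{19}\cdot\frac{3.78}{144}\,n^4>\frac{n^4}3 .
$$

In the same range, $G_n^{\rm I}<2n^3$ and $G_n^{\rm II}<2n^3+0.1\,n^4$. Both are smaller than $n^4/3$.

**Part (d).** Lemma 2 and (21) give

$$
\frac1{R_0}\Big(R_2+\frac{4R_1^2}{9R_0}\Big)^2=\frac{2\pi\mathcal N}3\,c\,\Lambda^{\rm II}(\tfrac13)^2=\frac{2\pi\mathcal N}{3}\,\frac{(18-2c-7c^3)^2}{81c}.
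$$

The left side is fixed by the spectrum. The right side is strictly decreasing for $0<c\le1$, so it determines $\iota$. ∎

### D. Naked singularities and Kerr black holes

**Corollary 1.** *For admissible disks in the QM family with $|j|<1$, the spectral shape determines $(j,q)$ uniquely. This holds in Model I, and in Model II at every given inclination. In particular, no admissible ER disk with $q\neq0$ has the spectrum of a Kerr disk.*

*Proof.* Part (a) determines $j$ and $M_2$, and (2) then determines $q$. ∎

**Corollary 2.** *Consider a Kerr BH with $|j|<1$ and a torque-free disk ending at the ISCO. In Model I, and in Model II with $\iota\le25^\circ$, any admissible disk with the same spectral shape lies in a spacetime that is Kerr near infinity, with the same $j$. At any other given inclination, the same holds for all but countably many $j$. For $\iota\le69^\circ$ it holds for all but finitely many.*

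*Proof.* Let $x$ be the square root of the Boyer–Lindquist radius, and let $x_0>1$ be its value at the ISCO. Then $v^{-3}=x^3+j$, and [2]

$$
Z\frac{dL}{dx}=1-u(x,j),\qquad u=\frac{3(x-j)^2}{x(x^3-3x+2j)},\qquad u(x_0,j)=1 .
$$

Therefore $w=x_0+\int_{x_0}^\infty u\,dx$. Wherever $x>j$ and $x^3-3x+2j>0$,

$$
\partial_ju=-\frac{6(x-j)\left[(x^3-3x+2j)+(x-j)\right]}{x(x^3-3x+2j)^2}<0 .
$$

Thus $u(x,j)\ge u(x,1)=3/[x(x+2)]$ for $x\ge x_0$. Since $u(x,1)\le1$ on $[1,x_0]$,

$$
w\ge1+\int_1^\infty\frac{3\,dx}{x(x+2)}=1+\frac32\ln3>\sqrt7 .
$$

The first claim now follows from (b) and (c).

Next, $dw/dj=\int_{x_0}^\infty\partial_ju\,dx<0$, so each $n$ in (14) singles out at most one spin. Finally, $G_n^{\rm II}/D_n\to8s^2$ as $n\to\infty$, and this limit is less than $7$ for $\iota\le69^\circ$. ∎

### E. Disks of finite size

Although the proof uses the far field, the disk need not be infinite. The temperature is radially monotonic at large $r$, and also near a torque-free edge. Near an edge with torque, it is bounded away from zero. Hence there is a $\Theta_c>0$ such that the region $0<\Theta<\Theta_c$ contains no critical point of $\Theta$ and no point of the inner edge. For a single-peaked, torque-free profile in Model I, we may take $\Theta_c$ to be the peak temperature.

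**Proposition.** *Cut both disks at finite outer radii, and put their temperatures on a common scale using $\lambda$. Suppose that all discarded gas has $\Theta\le\Theta_0<\min(\Theta_c,\tilde\Theta_c)$. Then the theorem and its corollaries hold for the truncated spectra.*

*Proof.* Rescale so that $A=\lambda=1$. The values $I(\frac34),I(1),I(\frac54),\dots$ are the moments of a finite measure on a bounded temperature interval. By the Weierstrass theorem, they determine the distribution $\mathcal N\mu\{\Theta>\tau\}$ for $\tau>0$.

For $\tau>\Theta_0$, truncation does not change this distribution. The two uncut distributions therefore agree there.

Each uncut distribution is analytic on $(0,\Theta_c)$, because $\Theta$ is a proper analytic submersion over that interval. So the two agree for all $\tau>0$, and the uncut spectra coincide. ∎

## V. Final outlooks and perspectives

We have shown that the mimicking found numerically for QM and ER disks [6] is only approximate. The spin is encoded in the residue $R_3$ and the quadrupole in $R_5$, and these cannot be compensated by changing the mass, accretion rate or inner boundary condition. The higher residues extend this conclusion from a three-parameter family to vacuum exteriors with infinitely many free moments.

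The result has three limitations.

First, it is a uniqueness theorem for exact spectra and gives no error estimate. It is therefore compatible with the near-degeneracies of [4,6,8,9], and it does not imply that present data can measure high moments.

Second, we have not decided whether the values (14) correspond to real degeneracies or only to a limit of the proof. They affect neither the moments through $M_8$ nor the QM family.

Third, Model II omits higher-order images, returning radiation and limb darkening. Its inclination must be known, unless the normalization $\mathcal N$ is. Including these effects, and obtaining stability bounds for the lowest moments, are natural next steps.

## VI. Appendix: light bending in the far disk

Let $\mathbf e=(s,0,c)$ point towards the observer, with screen axes $(0,1,0)$ and $(-c,0,s)$. In flat space, the point $\mathbf x=(\rho\cos\phi,\rho\sin\phi,0)$ has the image $(X,Y)=(\rho\sin\phi,-c\rho\cos\phi)$.

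Let $Q_l=\int p^l\,dX\,dY$, taken over the region enclosed by the image of the ring of radius $\rho$. Expanding $(1-\Omega p)^{-4\sigma}$ gives

$$
K=\frac{Z^{2\sigma}}{2\pi c\sqrt{-g}}\left[Q_{0,r}+4\sigma\Omega\,Q_{1,r}+2\sigma(4\sigma+1)\Omega^2Q_{2,r}+\dots\right].
\tag{22}
$$

**Analyticity.** Rescale lengths by the ring radius, and put $\varepsilon=1/\rho$. In Cartesian coordinates the metric becomes the flat metric plus $\sum_{l\ge1}\varepsilon^lg_l$. Here $g_l$ is homogeneous of degree $-l$, and $g_1$ is spherically symmetric. At $\varepsilon=0$, the rays cross the disk transversally and stay at distance at least $c$ from the origin. Their bounded segments therefore depend analytically on $\varepsilon$.

On the unbounded segment, use $u=1/R$ as the parameter. The unknowns are the angular position $\vartheta$ and its conjugate momentum $\varpi$. The null condition gives the radial momentum in the form

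$$
P=P_0(\varepsilon u,u^2|\varpi|^2)+\varepsilon^2u^2P_1(\varepsilon u,\vartheta,u\varpi),
$$

with $P_0$ and $P_1$ analytic. Hamilton's equations,

$$
\frac{d\vartheta}{du}=u^{-2}P_{,\varpi},\qquad \frac{d\varpi}{du}=-u^{-2}P_{,\vartheta},
$$

are then analytic at $u=0$. Their data there are the observer's direction and the impact parameters. Thus $(X,Y)/\rho$ is analytic in $\varepsilon$, and $K$ is analytic in $v$.

If two metrics first differ at order $\varepsilon^{n+1}$, their rescaled images agree below that order. The leading difference is the first-order shift about flat space,

$$
(\delta X,\delta Y)=-\int_0^\infty t\,\mathbf a_\perp(\mathbf x+t\mathbf e)\,dt,
\tag{23}
$$

where $\mathbf a_\perp$ is the transverse acceleration of the ray.

**The mass term.** Here $\mathbf a_\perp=\nabla_\perp(2/R)$, so (23) multiplies the flat image by $1+2/[\rho(1+s\cos\phi)]$. Hence

$$
Q_0=\pi c\rho^2+4\pi\rho+O(1),\qquad Q_2=\tfrac\pi4cs^2\rho^4+O(\rho^3).
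$$

By the symmetry $X\to-X$, the odd $Q_l$ vanish at zeroth and first order in $\varepsilon$. Substitution in (22) proves (12).

For even $n$, we have $\delta r/r=O(v^{2n})$, and the rescaled images differ at order $\rho^{-n-1}$. Both effects give $\delta K=O(v^{2n+2})$, as used in Sect. IV B.

**The current moments.** For odd $n$, the leading metric difference is $\delta g_{t\phi}=h(\rho,z)$. The photon Hamiltonian changes by $-hp/\rho^2$. Hence $\mathbf a_\perp=\mathbf e\times\nabla\psi$, where $\nabla\psi$ is the curl of the one-form $h\,d\phi$. By Sect. II, $\psi\propto P_n/R^{n+1}$. Equation (23) becomes $-\mathbf e\times\nabla_{\mathbf e}\Psi$, with

$$
\Psi=\int_0^\infty\psi(\mathbf x+t\mathbf e)\,dt .
$$

First take a single Bessel mode of wave number $\varkappa$:

$$
h=\rho\,\mathsf J_1(\varkappa\rho)e^{-\varkappa z},\qquad \psi=-\mathsf J_0(\varkappa\rho)e^{-\varkappa z}.
$$

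Write $\mathsf J_0$ as an average of plane waves, and use

$$
(c-is\cos\varphi)^{-1}=\sum_{m\in\mathbb Z}(iT)^{|m|}e^{im\varphi},\qquad T=\tan(\iota/2).
$$

This gives

$$
\Psi=-\frac1\varkappa\Big[\mathsf J_0(\varkappa\rho)+2\sum_{m\ge1}(-T)^m\mathsf J_m(\varkappa\rho)\cos m\phi\Big].
$$

Since $\delta X=-\Psi_{,\iota}$ and $\delta Y=\Psi_{,\phi}/s$,

$$
(\delta X,\delta Y)=\frac2{\varkappa s}\sum_{m\ge1}m(-T)^m\mathsf J_m(\varkappa\rho)\,(\cos m\phi,\sin m\phi).
$$

Insert this into $\delta Q_l=\oint p^l(\delta X\,dY-\delta Y\,dX)$. The integral vanishes for $l=0$. For $l=1$ only $m=2$ contributes, giving $\delta Q_1=2\pi(1-c)\rho^2\mathsf J_2(\varkappa\rho)/\varkappa$. Therefore

$$
\delta Q_0=0,\qquad \frac{d\,\delta Q_1}{d\rho}=2\pi(1-c)\,\rho\,h(\rho,0).
\tag{24}
$$

The multipole field is a superposition of these modes:

$$
\frac{P_n}{R^{n+1}}=\frac1{n!}\int_0^\infty\varkappa^n\mathsf J_0(\varkappa\rho)e^{-\varkappa z}d\varkappa\qquad(z>0).
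$$

Replacing $z$ by $z+z_0$ with $z_0>0$ makes the superposition absolutely convergent, so (24) holds for the displaced field. We may let $z_0\to0$, since the rays avoid the origin. Thus (24) holds for the multipole itself.

We can now collect the contributions to $\delta K$, in units of $\epsilon v^{2n+3}$.

- The change of $Z^{2\sigma}$ gives $-6\sigma$.
- The displacement $\delta r/r=n\epsilon v^{2n+1}$ in (12) gives $-n\ell+2n\sigma(4\sigma+1)s^2$.
- Equation (24), with $h=3\epsilon v^{2n}$, gives $12\sigma(1-c)/c=6\sigma(\ell-1)$.

The next correction to $Q_0$, and the corrections to $Q_l$ with $l\ge2$, contribute $O(v^{2n+4})$. This proves $\kappa^{\rm II}$ in (17).

Energy conservation provides a check. At $\sigma=1$, which is the bolometric luminosity, Model II averaged over directions should reproduce Model I at these orders. With the weight $2c\,dc$ we have $\langle\ell\rangle=3$ and $\langle s^2\rangle=\frac12$. Thus $\langle\Lambda^{\rm II}\rangle=\frac{11}2=\Lambda^{\rm I}$ and $\langle\kappa^{\rm II}\rangle=2n+6=\kappa^{\rm I}$.
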